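\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\jp}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Spectral edge behavior in higher dimensions]{Spectral edge behavior for eventually monotone Jacobi operators in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Jacobi operators on $\Z^d$, $d\ge2$, whose coefficients form a barrier of height comparable to $|n|^{-\beta}$, $0<\beta<2$, which is eventually monotone along rays. At distance $\delta$ below the top of the essential spectrum, we prove that the logarithm of the spectral density is $-2S(\delta)+O(\log\delta)$, where $S(\delta)$ is the Finsler--Agmon distance to the classically allowed region. No symmetry, analyticity or condition on the geodesics is needed. The density itself is given, with relative error $o(1)$, by an Airy quadratic form in the exit distribution of a killed random walk.

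For homogeneous barriers we compute the constants. For $\beta>2/3$ and a single nondegenerate direction of escape, we also find the power of $\delta$ in the prefactor. The logarithmic asymptotics holds for Schr\"odinger operators on $\R^d$ as well.
\end{abstract}

\maketitle

\section{Introduction}

A Jacobi operator on $\ell^2(\Z^d)$ is given by bounded coefficients $a_{nm}=a_{mn}>0$ and $b_n\in\R$ through
\[
(Ju)(n)=\sum_{m\sim n}a_{nm}u(m)+b_nu(n),
\]
where $m\sim n$ means that $m,n$ are nearest neighbors. Let $1_n$ be the indicator of the site $n$, and let $f_n$ be the density of the absolutely continuous part of its spectral measure. If $a_{nm}\equiv1$ and $b_n\equiv0$, the spectrum is $[-2d,2d]$ and $f_n(2d-\delta)$ is of order $\delta^{d/2-1}$ as $\delta\downarrow0$. A perturbation which pushes the spectrum down and decays more slowly than $|n|^{-2}$ changes this drastically. A state of energy $2d-\delta$ must then tunnel through a barrier whose width tends to infinity, and the density becomes exponentially small. For the Coulomb barrier this is the Gamow factor \cite{Gamow}.

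On the half-line the effect is well understood. For monotone coefficients with power-law decay, Kreimer--Last--Simon \cite{KLS} obtained
\begin{equation}\label{oned}
\log f(2-\delta)=-2\sum_n\arccosh\max\Big(1,\frac{2-\delta-b_n}{2a_n}\Big)+O(\log\delta)
\end{equation}
when one of the two sequences is constant. Lukic \cite{Lukic} allowed both to vary and to be only eventually monotone, under a non-subordinacy condition at the edge. Radial Schr\"odinger operators had been treated by Yafaev \cite{Yafaev}. These works rest on the solutions of a one-dimensional equation.

When variables do not separate, the results known to us are upper bounds. For slowly decreasing positive potentials on $\R^d$, Nakamura \cite{Nakamura} showed that the resolvent is smooth at zero energy. Wang \cite{Wang} proved Gevrey estimates, which bound the density from above by a stretched exponential with an unspecified constant; see also \cite{SW}. Lower bounds are harder, because the flux through the barrier could be diminished by interference. In the related problem of shape resonances, asymptotics of the width were found by Helffer--Sj\"ostrand \cite{HS2} for analytic potentials, and by Fujii\'e--Lahmar-Benbernou--Martinez \cite{FLM} for smooth ones under a nondegeneracy condition on the minimal geodesics.

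In this paper we prove the analog of \eqref{oned} in every dimension $d\ge2$, with the same error term. Fix $\beta\in(0,2)$ and write $\jp x=(1+|x|^2)^{1/2}$. We assume throughout that there are smooth positive functions $a_1,\dots,a_d,W$ on $\R^d$ such that $a_{n,n+e_j}=a_j(n+e_j/2)$ for all $n$,
\[
b_n=2d-2\sum_ja_j(n)-W(n)\quad\text{for all but finitely many }n,
\]
and
\begin{gather}
|\partial^\nu(a_j-1)(x)|+|\partial^\nu W(x)|\le C_\nu\jp x^{-\beta-|\nu|}\quad\text{for all multi-indices }\nu,\label{symbol}\\
-x\cdot\nabla W(x)\ge c|x|^{-\beta}\quad\text{for large }|x|,\text{ with }c>0.\label{mono}
\end{gather}
These conditions leave any finite number of coefficients arbitrary. The function $W$ corresponds to $2-2a_n-b_n$ on the half-line, and \eqref{mono} is the form taken by eventual monotonicity. We also set
\[
V_n=2d-b_n-\sum_{m\sim n}a_{nm}=W(n)+O(\jp n^{-2-\beta}).
\]

The sum in \eqref{oned} will be replaced by a distance. Let
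\[
q(x)=(W(x)-\delta)_+,\qquad h(x,p)=\sum_j2a_j(x)(\cosh p_j-1),
\]
and give a tangent vector $\dot x$ at $x$ the length $|\dot x|_x=\max\{p\cdot\dot x: h(x,p)\le q(x)\}$. This is the Finsler version of the Agmon metric \cite{Agmon,KR,Kameoka}. Let $\dist$ be the resulting distance, and define
\[
\cA=\{x: W(x)\le\delta\},\qquad S(\delta)=\dist(0,\cA).
\]

\begin{thm}\label{thm1}
There is $\delta_0>0$ such that $J$ is purely absolutely continuous on $(2d-\delta_0,2d)$, and every $f_n$ is continuous there.
\begin{enumerate}[(a)]
\item If $\Lambda$ is a nonempty finite set containing $\{n:V_n\le0\}$ and $f=\sum_{n\in\Lambda}f_n$, then
\begin{equation}\label{main}
\log f(2d-\delta)=-2S(\delta)+O(\log\delta),\qquad\delta\downarrow0.
\end{equation}
\item If $J\le2d$, then \eqref{main} holds for $f=f_n$, for every $n$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[(a)]
\item The minimal geodesics from $0$ to $\cA$ may be degenerate, and their number may be infinite and may depend on $\delta$.
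\item No condition is imposed at the edge. In particular, $2d$ may be an eigenvalue.
\item We require more smoothness than \cite{KLS,Lukic}, where monotonicity alone gives a version of \eqref{oned}. We do not prove a result of that generality for $d\ge2$.
\end{enumerate}
\end{remark}

Theorem~\ref{thm1} is derived from a formula for the density itself. Suppose that $V_n>0$ for all $n$, let $\Omega=\{n:V_n>\delta\}$, and let $\partial\Omega$ be its outer boundary. Start a random walk at $n$, with jump rates $a_{nm}$, and kill it at rate $V-\delta$. Let $P_n(y)$ be the probability that it survives until it leaves $\Omega$ and does so at $y\in\partial\Omega$. For $F>0$ and $t\in\R^{d-1}$ define
\[
\cK_F(|t|)=\frac{F^{-1/3}}{(2\pi)^{d-1}}\int_{\R^{d-1}}e^{it\cdot\eta}\Ai(F^{-2/3}|\eta|^2)^2\,d\eta .
\]

\begin{thm}\label{thm2}
If $V_n>0$ for all $n$, then for each $n$, as $\delta\downarrow0$,
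\[
f_n(2d-\delta)=(1+o(1))\sum_{y,z\in\partial\Omega}P_n(y)P_n(z)\,\cK_{|\nabla W(y)|}(|y-z|).
\]
\end{thm}

Thus everything outside the barrier enters through a single universal kernel. We next evaluate $S(\delta)$ for the most natural perturbations. For $v_0>0$ put
\[
\kappa=\frac1\beta-\frac12,\qquad Q(v_0)=v_0^{1/\beta}\frac{\sqrt\pi\,\Gamma(\kappa)}{\Gamma(1/\beta)}.
\]

\begin{thm}\label{thm3}
Let $f$ be as in Theorem~\ref{thm1}(a) or (b).
\begin{enumerate}[(a)]
\item Suppose that $W(x)=|x|^{-\beta}(v(x/|x|)+o(1))$ at infinity, with $v$ continuous and $v_0=\min v$. Then
\[
\log f(2d-\delta)=-Q(v_0)\delta^{-\kappa}+o(\delta^{-\kappa}).
\]
If $W(x)=|x|^{-\beta}v(x/|x|)$ for large $|x|$ and $\beta\ge2/3$, the error is $O(\log\delta)$.
\item Suppose that $W(x)\ge W(|x|e_1)$ and $a_j(x)\le a_1(|x|e_1)$ for all $j$ and all large $|x|$. Then
\[
\log f(2d-\delta)=-2\int_0^\infty\arccosh\Big(1+\frac{q(re_1)}{2a_1(re_1)}\Big)dr+O(\log\delta).
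\]
In particular, if $a_{nm}\equiv1$ and $b_n=-v_0|n|^{-\beta}$ for large $|n|$, then $\log f(2d-\delta)$ equals
\[
-\frac{2v_0^{1/\beta}}{\Gamma(1/\beta)}\sum_{0\le l<\kappa}\frac{(-1)^l(2l)!\,\Gamma(\kappa-l)\Gamma(l+\frac32)}{16^l(l!)^2(2l+1)}\,\delta^{l-\kappa}+O(\log\delta).
\]
\end{enumerate}
\end{thm}

For an anisotropic Coulomb barrier, $\beta=1$, part (a) gives the exponent $-\pi v_0\delta^{-1/2}$. The logarithmic term is not universal. It depends on the shape of the barrier around the easiest direction of escape, through an exponent of the kind found by Wannier \cite{Wannier} in his threshold law for ionization.

\begin{thm}\label{thm4}
Let $2/3<\beta<2$, $a_{nm}\equiv1$, $b_n<0$ for all $n$, and $b_n=-|n|^{-\beta}v(n/|n|)$ for large $|n|$. Suppose that the smooth function $v$ attains its minimum $v_0>0$ at a single point of the unit sphere, where its Hessian has eigenvalues $\nu_1,\dots,\nu_{d-1}>0$. Then
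\[
f_n(2d-\delta)=\delta^{\zeta+o(1)}e^{-Q(v_0)\delta^{-\kappa}},\qquad
\zeta=\frac12\sum_{i=1}^{d-1}\sqrt{\kappa^2+\frac{2\nu_i}{\beta^2v_0}}.
\]
\end{thm}

Our last theorem gives the sharp two-sided estimate in the continuum setting of \cite{Nakamura,Wang}.

\begin{thm}\label{thm5}
Let $W>0$ satisfy \eqref{symbol} and \eqref{mono}, and let $0\le g\in C_c^\infty(\R^d)$, $g\ne0$. The spectral measure of $g$ for $-\Delta+W$ has a continuous density $f$ on some interval $(0,\delta_0)$, and $\log f(\delta)=-2S(\delta)+O(\log\delta)$, where now $S(\delta)$ is the distance from $0$ to $\cA$ in the metric $q(x)\,dx^2$.
\end{thm}

The proofs start from the identity that $1_n$ and $P_n$ have the same spectral density at the energy $2d-\delta$. The source $P_n$ lies on the turning surface, where the operator looks like a Stark operator. A limiting absorption principle which is uniform on that scale shows that waves leaving the surface do not return to it. Since $P_n\ge0$ and $\Ai(0)\ne0$, the waves emitted by nearby points cannot cancel. It then remains to estimate the total mass of $P_n$.

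Several tools are borrowed. Proposition~\ref{lap} is the differential inequality method of Mourre \cite{Mourre,PSS}, with a lattice conjugate operator as in \cite{BS}. Logarithmic corrections to Agmon weights go back to \cite{HS1}, and lower bounds by Jensen's inequality in path space to \cite{CS}. We give proofs of the uniform versions that we need.

\section{Jacobi operators near the turning surface}\label{sec2}

This section contains the proof of Theorem~\ref{thm2}, so we assume that $V_n>0$ for all $n$. Constants $c,C>0$ are independent of $\delta$, which is always small, and $A\asymp B$ means $cB\le A\le CB$. Let $(T_ju)(n)=u(n+e_j)$ and $\nabla_j=T_j-1$, and write
\[
H=2d-J=L+V,\qquad L=\sum_j\nabla_j^*a_{n,n+e_j}\nabla_j,\qquad L_0=\sum_j\nabla_j^*\nabla_j.
\]
By \eqref{symbol} and \eqref{mono}, $W\asymp\jp x^{-\beta}$ and $V_n\asymp\jp n^{-\beta}$. The relevant scales are
\[
\alpha=1-\frac\beta2,\qquad\rho=\delta^{-1/\beta},\qquad\ell=(\rho/\delta)^{1/3},\qquad M=\frac\rho\ell=\delta\ell^2=\rho^{2\alpha/3}.
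\]
Where $W\asymp\delta$, we have $|x|\asymp\rho$ and $|\nabla W|\asymp-\partial_rW\asymp\ell^{-3}$. We work with the rescaled operator $\tilde H=\ell^2(H-\delta)$.

We will take commutators with the discrete generator of dilations
\[
D=\frac12\sum_j\big((n_j+\tfrac12)T_j-(n_j-\tfrac12)T_j^*\big).
\]
Finitely supported sequences are analytic vectors for $D$, so $D$ is essentially skew-adjoint on them. Fix $\varphi\in C_c^\infty(\frac12,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac34,\frac32]$, and set
\[
B=[H,D],\qquad\Pi=\varphi(H/\delta),\qquad N=\delta^{-1}\Pi B\Pi,\qquad Z=(1+H/\delta)^{1/2}.
\]

\begin{lemma}\label{mourre}
We have $\|Z^{-1}BZ^{-1}\|\le C\delta$, $\|[N,D]\|\le C$, and $N\ge c\Pi^2$.
\end{lemma}

\begin{proof}
Call $\phi$ a symbol of order $s$ if its $k$th differences are $O(\jp n^{s-k})$ for all $k$. Let $\mathcal S^s$ consist of finite sums of products of such a symbol and a shift. With $\phi_j=(n_j+\frac12)\nabla_j\phi$, direct computation gives
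\begin{equation}\label{comm}
[\nabla_j,D]=\tfrac12(T_j+1)\nabla_j,\qquad[\phi,D]=\tfrac12\sum_j\big(\nabla_j^*\phi_j\nabla_j-\phi_j-T_j^*\phi_jT_j\big).
\end{equation}
Hence commutation with $D$ preserves each $\mathcal S^s$. It also preserves the class $\sum_j\nabla_j^*\mathcal S^0\nabla_j+\mathcal S^{-\beta}$, which contains $H$. Every $X$ in this class obeys $|\jp{u,Xu'}|\le C\|H^{1/2}u\|\|H^{1/2}u'\|$. Therefore $Z^{-1}BZ^{-1}$ and $Z^{-1}[B,D]Z^{-1}$ are $O(\delta)$. The Helffer--Sj\"ostrand formula for $\Pi$ then gives $\|Z[\Pi,D]\|+\|[\Pi,D]Z\|\le C$, and $\|[N,D]\|\le C$ follows from the Leibniz rule.

By \eqref{comm},
\[
B=2L_0-\tfrac12\sum_j(\nabla_j^*\nabla_j)^2-n\cdot\nabla W+\sum_j\nabla_j^*X_j\nabla_j+O(\jp n^{-1-\beta}),
\]
where $X_j\in\mathcal S^{-\beta}$ and the last term is a multiplication operator. So \eqref{mono} implies $B\ge cH-\frac12L_0^2-C1_{|n|\le R}$ for some $R$.

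Since $H\ge V>0$, the function $1/t$ is integrable for the spectral measure of $1_n$. That measure therefore gives mass $o(\delta)$ to $[0,2\delta]$. Consequently, uniformly over unit vectors $u$ in the range of $1_{[0,2\delta]}(H)$, we have $\|1_{|n|\le R}u\|^2=o(\delta)$ for each $R$. As $V$ and $a_j-1$ vanish at infinity and $\jp{u,Hu}\le2\delta$, this gives $\|(H-L_0)u\|^2=o(\delta)$, and so $\|L_0u\|^2=o(\delta)$. Thus $\jp{u,Bu}\ge c\jp{u,Hu}-o(\delta)$, which proves $N\ge c\Pi^2$.
\end{proof}

\begin{prop}\label{lap}
Let $g$ be finitely supported, with $\|g\|\le1$ and $\|Dg\|\le M$. On the set $\Im z>0$, $|z|<1$, the function $m(z)=\jp{g,(\tilde H-z)^{-1}g}$ satisfies
\[
|m(z)|\le C,\qquad|m(z)-m(z')|\le C|z-z'|^{1/3}.
\]
\end{prop}

\begin{proof}
For $0<\epsilon\le1$ let $R_\epsilon=(\tilde H-z-i\epsilon N)^{-1}$, $u=R_\epsilon g$, $u'=R_\epsilon^*g$, and $m_\epsilon=\jp{g,u}$. Taking imaginary parts gives $c\epsilon\|\Pi u\|^2\le|m_\epsilon|\le\|u\|$. We have $u=(\tilde H-z)^{-1}(g+i\epsilon Nu)$, and $Z(1-\Pi)(\tilde H-z)^{-1}$ is uniformly bounded. Hence $\|Z(1-\Pi)u\|\le C(1+\epsilon\|\Pi u\|)$. Together these inequalities give $\epsilon\|\Pi u\|\le C$. It follows that $|m_1|\le C$ and
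\[
\|Z(1-\Pi)u\|\le C,\qquad\|Zu\|\le CX,\qquad X=1+\epsilon^{-1/2}|m_\epsilon|^{1/2}.
\]
The same bounds hold for $u'$.

Now $\partial_\epsilon m_\epsilon=i\jp{u',Nu}$. Since $B-\delta N=(1-\Pi)B+\Pi B(1-\Pi)$, replacing $N$ by $B/\delta$ in this expression costs $O(X)$. Moreover,
\[
B/\delta=M^{-1}[\tilde H-z-i\epsilon N,D]+i\epsilon M^{-1}[N,D].
\]
The first term contributes $-M^{-1}(\jp{Dg,u}+\jp{u',Dg})=O(X)$, and the second contributes $O(\epsilon X^2)$. Thus $|\partial_\epsilon m_\epsilon|\le C\epsilon^{-1/2}(1+|m_\epsilon|)$. Integrating from $\epsilon=1$ gives $|m_\epsilon|\le C$, and then $|m_\epsilon-m|\le C\epsilon^{1/2}$. Finally $|\partial_zm_\epsilon|\le\|u\|\|u'\|\le C/\epsilon$, and we choose $\epsilon\asymp|z-z'|^{2/3}$.
\end{proof}

In particular, $H$ is purely absolutely continuous on an interval $(0,\delta_0)$, and finitely supported vectors have continuous spectral densities there. For finitely supported $g$, let
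\[
\cE(g)=\pi^{-1}\Im\jp{g,(\tilde H-i0)^{-1}g}.
\]
Then $\cE^{1/2}$ is a seminorm, $f_n(2d-\delta)=\ell^2\cE(1_n)$, and
\begin{equation}\label{null}
\cE(g+\tilde Hu)=\cE(g)\quad\text{for finitely supported }u.
\end{equation}
Introduce the norms $\|g\|_k=\|(1+\ell^2L_0)^{k/2}g\|$, $k\in\R$. If $g$ is supported in $|n|\le C\rho$, then $\|Dg\|\le CM\|g\|_1$. So for such $g$ and $0<\sigma<1$,
\begin{equation}\label{H1}
\cE(g)\le C\|g\|_1^2,\qquad\big|\cE(g)-\pi^{-1}\Im\jp{g,(\tilde H-i\sigma)^{-1}g}\big|\le C\sigma^{1/3}\|g\|_1^2.
\end{equation}
In the layers $\Sigma_r=\{n:|W(n)-\delta|\le r\ell^{-2}\}$, the first bound improves.

\begin{lemma}\label{elliptic}
For all $r,k>0$, if $g$ is supported in $\Sigma_r$, then $\cE(g)\le C_{r,k}\|g\|_{-k}^2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a fixed smooth function of $\ell^2(W-\delta)$, equal to $1$ on $\Sigma_r$ and supported in $\Sigma_{r+1}$. Put $u=(1+\ell^2L_0)^{-1}g$ and
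\[
g'=g-\tilde H\chi u=\chi u-\ell^2[L_0,\chi]u-\ell^2(V-\delta)\chi u-\ell^2(L-L_0)\chi u.
\]
On $\Sigma_{r+2}$, the $i$th differences of $\chi$, $\ell^2(V-\delta)$ and $\delta^{-1}(a_j-1)$ are $O(\ell^{-i})$. Multiplication by a function with such bounds is uniformly bounded in each norm $\|\cdot\|_s$, by the Leibniz rule, duality and interpolation. So the first three terms are $O(\|g\|_s)$ in $\|\cdot\|_{s+1}$, and the last is $O(\delta\|g\|_s)$ in $\|\cdot\|_s$.

Let $s_0=\min(1,\beta)$. Since $\|\cdot\|_{s+s_0}\le C\ell^{s_0}\|\cdot\|_s$ and $\delta\ell^{s_0}\le1$, we get $\|g'\|_{s+s_0}\le C\|g\|_s$. Also $g'$ is supported in $\Sigma_{r+2}$, and $\cE(g')=\cE(g)$ by \eqref{null}. Finitely many iterations reduce the claim to \eqref{H1}.
\end{proof}

Partition $\R^d$ into cubes $I$ of side $\ell$. For a finitely supported $P\ge0$ let
\[
\|P\|_*^2=\ell^{-d}\sum_IP(I)^2,\qquad P(I)=\sum_{y\in I}P(y).
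\]
With $w_\ell(n)=\ell^{-d}\jp{n/\ell}^{-d-1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{schur}
\sum_{y,z}P(y)P(z)w_\ell(y-z)\le C\|P\|_*^2,\qquad\|w_\ell*P\|\le C\|P\|_*.
\end{equation}
Integration by parts in the Fourier integral shows that the kernel of $(1+\ell^2L_0)^{-d}$ is $O(w_\ell)$. Hence $\|P\|_{-d}\le C\|P\|_*$, and by Lemma~\ref{elliptic},
\begin{equation}\label{layer}
\cE(P)\le C_r\|P\|_*^2\quad\text{if }P\ge0\text{ is supported in }\Sigma_r.
\end{equation}
The next proposition shows that this bound is attained on $\partial\Omega$.

\begin{prop}\label{airy}
Uniformly over $P\ge0$ supported on $\partial\Omega$, we have $\cE(P)\asymp\|P\|_*^2$ and
\begin{equation}\label{airyform}
\cE(P)=\ell^{-2}\sum_{y,z}P(y)P(z)\cK_{|\nabla W(y)|}(|y-z|)+o(\|P\|_*^2).
\end{equation}
\end{prop}

\begin{proof}
For $y\in\partial\Omega$ we have $W(y)=\delta+O(\ell^{-3})$, and the vector $\xi_y=-\ell^3\nabla W(y)$ has length $\asymp1$. If also $z\in\partial\Omega$ and $t=(z-y)/\ell$ stays bounded, Taylor's formula gives
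\begin{equation}\label{flat}
\xi_y\cdot t=o(1),\qquad\xi_z=\xi_y+o(1).
\end{equation}
For a function $U$ on $\R^d$ write $U^y(n)=\ell^{-d}U((n-y)/\ell)$.

\emph{Step 1: smoothing.} Fix a smooth radial $\theta\ge0$ supported in the unit ball, with integral $1$. For $0<\epsilon\le1$ let $\theta_\epsilon=\epsilon^{-d}\theta(\cdot/\epsilon)$ and $g=\sum_yP(y)\theta_\epsilon^y$. Then $g$ is obtained from $P$ by a Fourier multiplier which differs from $1$ by at most $C\epsilon\ell|p|+o(1)$. So $\|g-P\|_{-d-1}\le(C\epsilon+o(1))\|P\|_*$. Both $g$ and $P$ are supported in a layer $\Sigma_r$ with $r$ independent of $\epsilon$, and $\|g\|_1\le C_\epsilon\|P\|_*$ by \eqref{schur}. Lemma~\ref{elliptic} and \eqref{H1} now give
\begin{equation}\label{step1}
\big|\cE(P)-\pi^{-1}\Im\jp{g,(\tilde H-i\sigma)^{-1}g}\big|\le\big(C\epsilon+C_\epsilon\sigma^{1/3}+o(1)\big)\|P\|_*^2.
\end{equation}

\emph{Step 2: the Stark operator.} Let $H_\xi=-\Delta-\xi\cdot x$ on $\R^d$. Choose coordinates $(x_1,x')$ in which $\xi=(F,0)$, and let $\hat U$ be the Fourier transform of $U$ in $x'$. The map
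\[
U\mapsto\widetilde U(s,\eta)=F^{-1/6}\int\Ai\big(F^{-2/3}(|\eta|^2-s-Fx_1)\big)\hat U(x_1,\eta)\,dx_1
\]
is unitary onto $L^2((2\pi)^{1-d}ds\,d\eta)$ and turns $H_\xi$ into multiplication by $s$. It is an automorphism of the Schwartz space, because convolution with $\Ai$ is the Fourier multiplier $e^{ik^3/3}$. Hence, for fixed $\epsilon$ and $\sigma$, the functions $U_\xi=(H_\xi-i\sigma)^{-1}\theta_\epsilon$ with $|\xi|\asymp1$ form a bounded set in the Schwartz space. Put
\[
k(\xi,t)=\pi^{-1}\Im\int\theta_\epsilon(x-t)U_\xi(x)\,dx.
\]
For $t=(0,t')$,
\[
k(\xi,t)=(2\pi)^{1-d}\int e^{it'\cdot\eta}\Big(\int\frac{\sigma/\pi}{s^2+\sigma^2}|\widetilde{\theta_\epsilon}(s,\eta)|^2ds\Big)d\eta .
\]
Let $\sigma\to0$ and then $\epsilon\to0$. The inner integral tends to $|\widetilde{\theta_\epsilon}(0,\eta)|^2$ and then to $F^{-1/3}\Ai(F^{-2/3}|\eta|^2)^2$. Both limits hold in the Schwartz topology in $\eta$, uniformly for $F\asymp1$. In this iterated limit, therefore,
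\begin{equation}\label{step2}
\sup_{|\xi|\asymp1}\ \sup_{t\perp\xi}\ \jp t^{d+1}\big|k(\xi,t)-\cK_{|\xi|}(|t|)\big|\to0.
\end{equation}

\emph{Step 3: comparison.} Fix $\epsilon$ and $\sigma$. For $x=(n-y)/\ell$ with $|x|\le cM$,
\[
\ell^2(V_n-\delta)=-\xi_y\cdot x+O(\ell^{-1}+M^{-1}|x|^2),
\]
and $a_j=1+O(\delta)$, $\nabla a_j=O(\delta/\rho)$ there. For $|x|\ge cM$, Schwartz functions are smaller than every power of $\delta$. So Taylor's formula gives
\[
\big|(\tilde H-i\sigma)U_{\xi_y}^y-\theta_\epsilon^y\big|(n)\le o(1)\,w_\ell(n-y).
\]
By \eqref{schur}, $(\tilde H-i\sigma)^{-1}g$ differs from $\sum_yP(y)U^y_{\xi_y}$ by $o(\|P\|_*)$ in norm. Pairing with $g$ and replacing Riemann sums by integrals, we find
\[
\pi^{-1}\Im\jp{g,(\tilde H-i\sigma)^{-1}g}=\ell^{-d}\sum_{y,z}P(y)P(z)\,k\Big(\xi_y,\frac{z-y}\ell\Big)+o(\|P\|_*^2).
\]
By \eqref{flat}, the rapid decay of $k$, and \eqref{schur}, we may replace $(z-y)/\ell$ by a vector of the same length orthogonal to $\xi_y$. Now combine this with \eqref{step1} and \eqref{step2}, letting $\delta\to0$, $\sigma\to0$ and $\epsilon\to0$ in that order. Since $\cK_{\ell^3F}(r/\ell)=\ell^{d-2}\cK_F(r)$, we obtain \eqref{airyform}.

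\emph{Step 4: absence of cancellation.} Choose a radial Schwartz function $k_0\ge0$ on $\R^{d-1}$ which is positive on the closed unit ball and has compactly supported Fourier transform. Since $\Ai>0$ on $[0,\infty)$, we may multiply $k_0$ by a small constant so that $\cK_F-k_0$ is a positive definite function on $\R^{d-1}$ for all $F\asymp1$. Consider
\[
\mathcal D=\ell^{-d}\sum_{y,z}P(y)P(z)(\cK_{|\xi_y|}-k_0)(|y-z|/\ell).
\]
Tile $\R^d$ by a uniformly translated grid of cubes of side $R\ell$. Two points $y,z$ are separated with probability at most $C|y-z|/(R\ell)$. So for some translation, deleting the separated pairs changes $\mathcal D$ by at most $CR^{-1}\|P\|_*^2$.

In each cube that meets $\partial\Omega$, fix a point $y_0\in\partial\Omega$. Replace $\xi_y$ by $\xi_{y_0}$, and replace $y,z$ by their projections onto $\xi_{y_0}^\perp$. By \eqref{flat}, the total error is $o(\|P\|_*^2)$. After this replacement every cube makes a nonnegative contribution. As $R$ is arbitrary, $\mathcal D\ge-o(\|P\|_*^2)$. Since $P\ge0$ and $k_0\ge0$,
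\[
\ell^{-d}\sum_{y,z}P(y)P(z)k_0(|y-z|/\ell)\ge c\ell^{-d}\sum_{|y-z|\le\ell}P(y)P(z)\ge c\|P\|_*^2 .
\]
With \eqref{airyform} and \eqref{layer}, this gives $\cE(P)\asymp\|P\|_*^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $G_\Omega\ge0$ be the Green function of $H-\delta$ in $\Omega$, with Dirichlet boundary conditions and extended by zero. Then $P_n(y)=\sum_{m\sim y}a_{ym}G_\Omega(m,n)$ for $y\in\partial\Omega$, that is,
\begin{equation}\label{poisson}
(H-\delta)G_\Omega(\cdot,n)=1_n-P_n.
\end{equation}
By \eqref{null}, $f_n(2d-\delta)=\ell^2\cE(P_n)$. Proposition~\ref{airy} completes the proof.
\end{proof}

We record two consequences. The function $n\mapsto P_n(y)$ is a nonnegative solution of $(H-\delta)u=0$ in $\Omega$, so its values at neighboring sites of $\Omega$ are comparable. Hence, for every fixed finitely supported $g\ge0$, $g\ne0$,
\begin{equation}\label{harnack}
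\cE(g)\asymp\cE(1_0)\asymp\|P_0\|_*^2.
\end{equation}
Since $\partial\Omega$ has $O(\rho^d)$ points, it follows that
\begin{equation}\label{mass}
\log f_n(2d-\delta)=2\log w(0)+O(\log\rho),\qquad w(n)=\sum_yP_n(y).
\end{equation}

\section{Jacobi operators with eventually monotone barriers}\label{sec3}

Our aim here is Theorem~\ref{thm1}. Until its proof at the end of the section, we continue to assume $V_n>0$, and we estimate $w(0)$. We write $S=S(\delta)$.

\begin{lemma}\label{geom}
We have $S\asymp\rho^\alpha=M^{3/2}$, and for $x\notin\cA$,
\[
1+\dist(0,x)\asymp\jp x^\alpha,\qquad\dist(x,\cA)\asymp\ell^3\min(q(x),\delta)^{3/2}.
\]
\end{lemma}

\begin{proof}
Note that $|\dot x|_x\asymp\sqrt{q(x)}\,|\dot x|$. The upper bounds follow by moving along rays. The lower bounds for $S$ and $\dist(0,x)$ hold because $q\asymp\jp x^{-\beta}$ for $|x|\le c\rho$. The last lower bound holds because $\ell^3\min(q,\delta)^{3/2}$ vanishes on $\cA$ and has gradient $O(\sqrt q)$.
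\end{proof}

The finite differences of a Lipschitz function need not satisfy the eikonal inequality that its gradient satisfies. In the following Agmon estimate, the resulting errors are absorbed by the strict convexity of $h$ and by the kinetic energy.

\begin{prop}\label{upper}
$\log w(0)\le-S+C\log\rho$.
\end{prop}

\begin{proof}
Let $\psi_0=\min(\dist(0,\cdot),S)$. Then $h(x,\nabla\psi_0)\le q$ almost everywhere, and $S-\psi_0\le\dist(\cdot,\cA)$. For a large constant $t_0$, put $\psi=\Phi(\psi_0)$, where $\Phi(0)=0$ and
\[
\Phi'(t)=\Big(1-\frac1t-\frac1{S-t}\Big)_+1_{(t_0,S)}(t).
\]
Then $\Phi(S)\ge S-C\log\rho$, and $\psi$ is locally constant outside the set $\mathcal R=\{t_0\le\psi_0\le S-1\}$. By Lemma~\ref{geom}, within distance $4d$ of $\mathcal R$ we have $\jp x^\alpha\ge ct_0$ and $q\ge c\ell^{-2}$. We claim that almost everywhere in this neighborhood,
\begin{equation}\label{gain}
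h(x,\nabla\psi)\le\Phi'(\psi_0)\,q\le q-c\jp x^{-1-\beta/2},
\end{equation}
with $c$ independent of $t_0$. The first inequality is convexity of $h$. For the second, it suffices to bound from below both $q$ and, where $\Phi'>0$, the sum $q/\psi_0+q/(S-\psi_0)$. If $q\ge\delta$, then $q\asymp\jp x^{-\beta}$ and $\psi_0\le C\jp x^\alpha$, which suffices. If $q<\delta$, then $|x|\asymp\rho$ and $q\ge c\ell^{-2}\ge c\rho^{-1-\beta/2}$, while $q/(S-\psi_0)\ge cq^{-1/2}\ell^{-3}\ge c\rho^{-1-\beta/2}$. This proves \eqref{gain}.

Let $\psi_1=\psi*\vartheta^2$, where $\vartheta$ is smooth, supported in the unit ball, and $\int\vartheta^2=1$. Denote by $\mathrm{Var}(x)$ the variance of $\nabla\psi(x-y)$ with respect to $\vartheta(y)^2dy$. The Cauchy--Schwarz inequality gives $|\nabla^2\psi_1|^2\le C\,\mathrm{Var}$. Uniform convexity of $h$ gives
\[
h(x,\nabla\psi_1(x))+c\,\mathrm{Var}(x)\le\int h(x,\nabla\psi(x-y))\vartheta(y)^2dy.
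\]
Changing $x$ to $x-y$ in $h$ and $q$ costs $O(\jp x^{-1-\beta})$. So for large $t_0$, within distance $3d$ of $\mathcal R$,
\begin{equation}\label{gain2}
h(x,\nabla\psi_1)+c|\nabla^2\psi_1|^2\le q-c\jp x^{-1-\beta/2}.
\end{equation}
At distance more than $1$ from $\mathcal R$, $\nabla\psi_1=0$.

Let $I_n$ be the unit cube centered at $n$, let $\eta_j=a_j(\cosh\partial_j\psi_1-1)$, and set
\[
\phi_n=\int_{I_n}\psi_1,\qquad\bar\eta_j(n)=\int_{I_n}\eta_j,\qquad\tau_j(n)=\int_{I_n}(x_j-n_j)\eta_j,\qquad\omega_n=\sum_j\int_{I_n}|\partial_j\eta_j|.
\]
For $m=n+e_j$, the difference $\phi_m-\phi_n$ is the average of $\partial_j\psi_1$ against the probability density which equals $\frac12+x_j-n_j$ on $I_n$ and $\frac12-x_j+m_j$ on $I_m$. By Jensen's inequality,
\[
a_{nm}(\cosh(\phi_m-\phi_n)-1)\le\tfrac12(\bar\eta_j(n)+\bar\eta_j(m))+\tau_j(n)-\tau_j(m)+C\jp n^{-1-\beta},
\]
and the last term may be omitted unless $\nabla\psi_1\not\equiv0$ on $I_n\cup I_m$. Note that $|\tau_j(n)|\le\omega_n$ and $|\bar\eta_j(n)-\bar\eta_j(m)|\le\omega_n+\omega_m$.

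Let $U\ge0$ be supported in $\Omega$. Multiply the last displayed inequality by $2U_nU_m$ and sum over edges. For the terms with $\bar\eta_j$ we use that, for $s,s'\ge0$,
\[
(s+s')U_nU_m\le sU_n^2+s'U_m^2+|s-s'|\min(U_n,U_m)|U_m-U_n|.
\]
The terms with $\tau_j$ add up to $2\sum_n\tau_j(n)U_n(U_{n+e_j}-U_{n-e_j})$. Every product of the form $\omega_nU_n|U_m-U_n|$ can be split by the Cauchy--Schwarz inequality. This gives
\begin{multline*}
\sum_{\text{edges}}2a_{nm}(\cosh(\phi_m-\phi_n)-1)U_nU_m\\
\le\tfrac12\jp{U,LU}+{\sum_n}'\Big(\int_{I_n}h(x,\nabla\psi_1)\,dx+C\omega_n^2+C\jp n^{-1-\beta}\Big)U_n^2,
\end{multline*}
where $\sum'$ runs over the $n$ within distance $2+\sqrt d/2$ of $\mathcal R$. Since $|\nabla\psi_1|\le C\jp x^{-\beta/2}$, we have $\omega_n^2\le C\jp n^{-\beta}\int_{I_n}|\nabla^2\psi_1|^2+C\jp n^{-1-\beta}$. By \eqref{gain2}, if $t_0$ is large, the coefficient of $U_n^2$ is at most $V_n-\delta$. At the other sites of $\Omega$ we use $V_n-\delta>0$. With the Poincar\'e inequality we conclude that
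\[
\jp{e^\phi U,(H-\delta)e^{-\phi}U}\ge\tfrac12\jp{U,LU}\ge c\rho^{-2}\|U\|^2.
\]
Take $U=e^\phi G_\Omega(\cdot,0)$. Since $\phi_0=0$, the left side equals $U_0$, so $\|U\|\le C\rho^2$. At sites adjacent to $\partial\Omega$ we have $\phi_n=\Phi(S)$, and the claim follows from the formula for $P_0$.
\end{proof}

For the lower bound we make the walk follow an almost minimal path. We also fix its endpoint, since otherwise it would fluctuate by much more than $\ell$ at the turning surface.

\begin{prop}\label{lower}
$\log w(0)\ge-S-C\log\rho$.
\end{prop}

\begin{proof}
\emph{The path.} Take a polygonal path $\gamma$ from $0$ to $\cA$ of length at most $S+1$. Let $s$ be its Finsler arclength, and keep only the part $s\le S-1$. There $\dist(0,\gamma)\in[s-1,s]$ and $\dist(\gamma,\cA)\in[S-s,S-s+1]$, so by Lemma~\ref{geom},
\begin{equation}\label{path0}
\jp\gamma^\alpha\asymp1+s,\qquad\min(q(\gamma),\delta)\asymp\ell^{-2}(S-s)^{2/3}.
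\end{equation}
Let $p$ attain the maximum in the definition of $|\dot\gamma|_\gamma$. Then $h(\gamma,p)=q(\gamma)$, and $\partial_ph$ points in the direction of $\dot\gamma$. Choose the time parameter $t$ so that $\dot\gamma=\partial_ph(\gamma,p)$. By convexity, $ds/dt=p\cdot\dot\gamma\ge q(\gamma)$.

Continue the path radially outward for a time $\ell^2$, with speed $C/\ell$, so that it ends in $\{W\le\delta-\ell^{-2}\}$. On this final segment define $p=O(1/\ell)$ by $\dot\gamma=\partial_ph(\gamma,p)$. Let $T$ be the total time. Put $\bar q=q(\gamma)$ on the first part and $\bar q=q(\gamma)+\ell^{-2}$ on the final segment. Then $p$ is bounded and
\begin{equation}\label{action}
\int_0^T\big(p\cdot\dot\gamma-h(\gamma,p)+\bar q\big)dt\le S+C.
\end{equation}
Integrating $dt\le ds/q$ with the help of \eqref{path0} gives $T-t\le C\ell^2(S-s)^{1/3}$ on the first part. In particular $T\le C\rho^{1+\beta/2}$. With $r=\jp{\gamma(t)}$, it follows that
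\begin{equation}\label{path}
\bar q\ge c\ell^{-6}(1+T-t)^2,\qquad1+t\le Cr^{1+\beta/2}.
\end{equation}
For $r\ge c\rho$ the second bound follows from the bound on $T$. For smaller $r$, \eqref{path0} shows that $q\ge cr^{-\beta}$ at all earlier times, so $t\le Csr^\beta$.

\emph{The path integral.} Extend $w$ by $1$ outside $\Omega$. Then $0\le w\le1$ and $(L+(V-\delta)_+)w\ge0$ on $\Z^d$. Hence $w(0)\ge K_T(0,z)$ for every $z\notin\Omega$, where $K_T$ is the kernel of $e^{-T(L+(V-\delta)_+)}$.

Let $X_t$ start at $0$ and jump by $\pm e_j$ at the times of independent Poisson processes with rates $\lambda_{\pm j}(t)=a_j(\gamma(t))e^{\pm p_j(t)}$. The Dyson expansion can be written as $K_T(0,z)=\E[e^Y;X_T=z]$, where
\[
Y=\int_0^T\Big(\sum_k\lambda_k-\sum_{m\sim X_t}a_{X_tm}-(V_{X_t}-\delta)_+\Big)dt+\sum_{\text{jumps}}\log\frac{a_{X_{t-}X_t}}{\lambda_k(t)},
\]
and in the last sum $k$ is the type of the jump. Let $\Lambda_k=\int_0^T\lambda_k\asymp T$. Condition on the event that there are exactly $\lfloor\Lambda_k\rfloor$ jumps of each type $k$; it has probability at least $cT^{-d}$. Since $\lambda_j-\lambda_{-j}=\dot\gamma_j$, on this event $X_T$ is a fixed site $\gamma(T)+O(1)$, which lies outside $\Omega$. From now on $\E$ is the conditional expectation. By Jensen's inequality, it remains to show that $\E Y\ge-S-C\log\rho$.

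\emph{Fluctuations.} Under the conditioning the jump times are independent, with densities $\lambda_k/\Lambda_k$. So the numbers of jumps up to time $t$ are binomial, and $\Delta=X_t-\gamma(t)$ satisfies
\[
|\E\Delta|\le C,\qquad\E|\Delta|^{2i}\le C_i\tau^i\quad(i\ge1),\qquad\tau=1+\min(t,T-t).
\]
The same holds if one jump is removed. By \eqref{path}, $\tau\le Cr^{2-\alpha}$, so the event $|\Delta|>r/2$ has probability $O(r^{-i})$ for every $i$. Let $\phi$ be any of $W$, $a_j-1$, $\log a_j$, and let $e$ be a fixed vector. Taylor's formula gives
\begin{equation}\label{taylor}
|\E\phi(X_t+e)-\phi(\gamma)|\le C(r^{-1-\beta}+\tau r^{-2-\beta})\le\frac C{1+t}.
\end{equation}
Similarly, $\Theta=W(X_t)-W(\gamma)$ satisfies $\E\Theta^2\le C\tau r^{-2-2\beta}$. We have
\[
q(X_t)\le(\bar q+\Theta)_+\le\bar q+\Theta+\frac{\Theta^2}{4\bar q}.
\]
If $q(\gamma)\ge\delta$, then $\bar q\asymp r^{-\beta}$ and $\E\Theta^2/\bar q\le C/(1+t)$. Otherwise $r\asymp\rho$, and \eqref{path} gives $\E\Theta^2/\bar q\le C\tau\ell^{-6}/\bar q\le C/(1+T-t)$. Also $\E|V_{X_t}-W(X_t)|\le C/(1+t)$. Since $\sum_k\lambda_k-2\sum_ja_j(\gamma)=h(\gamma,p)$, the expectation of the integral in $Y$ is at least $\int_0^T(h-\bar q)\,dt-C\log T$.

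The jumps of type $\pm j$ contribute
\[
\frac{\lfloor\Lambda_{\pm j}\rfloor}{\Lambda_{\pm j}}\int_0^T\lambda_{\pm j}\,\E\log\frac{a_j(X_t'\pm e_j/2)}{\lambda_{\pm j}}\,dt=\mp\int_0^T\lambda_{\pm j}\,p_j\,dt+O(\log T),
\]
where $X'$ has one jump of that type removed, and we used \eqref{taylor}. These contributions add up to $-\int_0^Tp\cdot\dot\gamma\,dt+O(\log T)$. Now \eqref{action} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $V_n>0$ for all $n$, the theorem follows from \eqref{mass} and Propositions~\ref{lap}, \ref{upper} and \ref{lower}. In general, choose $K>0$ so large that $H_0=H+K1_\Lambda$ has a positive potential. This operator has the same $S(\delta)$. Consider the matrices
\[
G_0(z)=1_\Lambda(H_0-z)^{-1}1_\Lambda=\int\frac{d\mu(t)}{t-z},\qquad G(z)=1_\Lambda(H-z)^{-1}1_\Lambda.
\]
The matrix measure $\mu$ has no atom at $0$, and near $0$ its density is $O(e^{-ct^{-\kappa}})$. By Proposition~\ref{lap}, the density is also H\"older continuous near each small $t>0$, with a constant bounded by a power of $1/t$. Taking the geometric mean of these two bounds shows that $t^{-2}\mu'(t)$, extended by zero to $t\le0$, is H\"older continuous near $0$. Its Cauchy integral is thus bounded near $0$, and
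\[
1-KG_0(\delta+i0)=A_0-\delta A_1+O(\delta^2),\qquad A_0=1-KG_0(0),\quad A_1=K\!\int\frac{d\mu(t)}{t^2}.
\]
Here $A_0$ is Hermitian and $A_1$ is positive definite. So for small $\delta$ this matrix has an inverse $X$, with $\|X\|\le C/\delta$ and $\|X^{-1}\|\le C$.

By the resolvent identity, all matrix elements of $(H-z)^{-1}$ therefore extend continuously from the upper half-plane to an interval $(0,\delta_0)$. This proves the first assertion. At $z=\delta+i0$ we have $G=G_0X$ and
\begin{equation}\label{krein}
\Im G=X^*(\Im G_0)X.
\end{equation}
Taking traces proves (a).

For (b), take $\Lambda\ni n$. Since $H\ge0$, the Birman--Schwinger principle gives $KG_0(0)\le1$. The entries of $G_0(0)$ are strictly positive. If $A_0$ is invertible, then $X\to\sum_k(KG_0(0))^k$. Otherwise, by the Perron--Frobenius theorem, $\ker A_0$ is spanned by a positive vector $\phi$, and $-\delta X\to\phi\phi^T/\jp{\phi,A_1\phi}$. In both cases $X1_n=\chi(g+o(1))$, where $g>0$ on $\Lambda$ and $|\chi|$ is $1$ or $1/\delta$. Let $\cE$ refer to $H_0$. By \eqref{krein} and \eqref{harnack},
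\[
f_n(2d-\delta)=\ell^2\cE(X1_n)\asymp|\chi|^2\ell^2\cE(1_0),
\]
and (b) follows.
\end{proof}

\section{Homogeneous and radial perturbations}

We now turn to the explicit formulas of Theorems~\ref{thm3} and~\ref{thm4}. Put $r_0=(v_0/\delta)^{1/\beta}$. For $0\le l<\kappa$, the substitution $u=(r/r_0)^\beta$ gives
\begin{equation}\label{beta}
\int_0^{r_0}(v_0r^{-\beta}-\delta)^{l+1/2}dr=v_0^{1/\beta}\frac{\Gamma(\kappa-l)\Gamma(l+\frac32)}{\Gamma(1/\beta)}\delta^{l-\kappa}.
\end{equation}
For $l=0$ this is $S_0:=\frac12Q(v_0)\delta^{-\kappa}$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) We have $|\dot x|_x=(1+O(\jp x^{-\beta}))\sqrt{q(x)}\,|\dot x|$. Suppose first that $W=|x|^{-\beta}v$ for large $|x|$. Every path to $\cA$ crosses all spheres of radius less than $r_0$, which bounds $S$ from below. A ray through a minimum of $v$ bounds it from above. Thus $S=S_0+O(\int_1^{r_0}r^{-3\beta/2}dr)$. The error is always $o(S_0)$, and it is $O(\log\delta)$ if $\beta\ge2/3$. The general case follows by comparison with $v\pm\epsilon$.

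(b) Let $\varsigma(r)$ be the integrand. For a unit vector $\omega$, the power series of $\cosh$ shows that $\sum_j(\cosh(\varsigma\omega_j)-1)\le\cosh\varsigma-1$. So for large $|x|$, the vector $p=\varsigma(|x|)x/|x|$ satisfies $h(x,p)\le q(x)$. This gives $S\ge\int\varsigma-C$, and the first coordinate axis gives $S\le\int\varsigma$. For the last formula, use
\[
\arccosh\Big(1+\frac z2\Big)=\sum_{l\ge0}\frac{(-1)^l(2l)!}{16^l(l!)^2(2l+1)}z^{l+1/2}
\]
for small $z\ge0$, together with \eqref{beta}. The terms with $l\ge\kappa$ add up to $O(1/r)$, so they contribute $O(\log\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We construct a subsolution and a supersolution concentrated near the minimizing ray. Use normal coordinates $\omega$ on the sphere, centered at the minimum, in which
\[
v/v_0=1+\sum_ic_i\omega_i^2+O(|\omega|^3),\qquad c_i=\nu_i/(2v_0).
\]
Set $s_i=\frac12\sqrt{\alpha^2+4c_i}$ and $s_i^\pm=s_i\pm\alpha/2$. Then $(s_i^\pm)^2\mp\alpha s_i^\pm=c_i$ and $\rho^{-\sum s_i}=\delta^\zeta$. Write $k=k(r)=\sqrt{v_0}\,r^{-\beta/2}$. In the differential inequalities below, $o(1)$ refers to $r\to\infty$, uniformly in small $\delta$.

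\emph{Radial solutions.} For fixed $\mu>0$ consider
\[
y''=p^2y,\qquad p^2=k^2-\delta+\mu k/r.
\]
The turning point is $r_1=r_0+O(\delta^{-1/2})$, and $\delta^{-1/2}=o(\ell)$. Expanding the square root gives $\int_1^{r_1}p\,dr=S_0+\frac\mu2\log\rho+O(1)$. Let $y_\pm$ be the solutions with $y_\pm(1)=1$, $y_+'(1)=0$ and $y_-'(r_1)=0$. By convexity they are positive and monotone on $[1,r_1]$.

The Liouville--Green theorem \cite[Ch.~6]{Olver} provides solutions close to $p^{-1/2}e^{\pm\int p}$, with relative error in the value and the derivative controlled by $\int|p^{-1/2}(p^{-1/2})''|$. Over $[R,r_1-R\ell]$ this integral tends to $0$ as $R\to\infty$, uniformly in $\delta$. On the remaining interval of length $O(\ell)$, the equation rescaled by $\ell$ converges to Airy's equation. Hence $|y_\pm'/y_\pm|\le(1+o(1))k$ for $r\le r_0+C\delta^{-1/2}$, and
\begin{equation}\label{LG}
y_\pm(r)\asymp\ell^{1/2}\big(\rho^{\mu/2}e^{S_0}\big)^{\pm1}\quad\text{for }r_0-C\ell\le r\le r_0+C\delta^{-1/2}.
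\end{equation}
For the functions below, a fourth order Taylor expansion shows that replacing $L_0$ by $-\Delta$ produces a relative error $O(k^4)$. This is $o(k/r)$ because $\beta>2/3$.

\emph{Lower bound.} Fix $0<\epsilon<\alpha$ and take $\mu=\sum s_i^++\epsilon$. Let $\xi=(rk)^{1/2}\omega$ and
\[
u=r^{-(d-1)/2}y_+(r)\,\Xi(\xi),\qquad\Xi=\Xi_0\cdot\Big(1-\frac{|\xi|^2}{K^2}\Big),\qquad\Xi_0=e^{-\frac12\sum s_i^+\xi_i^2}.
\]
For $|\xi|\le K$ we have $\xi\cdot\nabla\Xi\le0$, and therefore
\[
(H-\delta)u\le r^{-(d-1)/2}y_+\frac kr\Big(-\mu\Xi-\alpha\,\xi\cdot\nabla\Xi-\Delta\Xi+\sum c_i\xi_i^2\,\Xi+o(1)\Big).
\]
Apart from the $o(1)$, the expression in parentheses is $\Xi_0$ times
\[
-\epsilon\Big(1-\frac{|\xi|^2}{K^2}\Big)+\frac{2\alpha|\xi|^2-4\sum s_i^+\xi_i^2+2(d-1)}{K^2}.
\]
Since $s_i^+>\alpha$, this is at most $-\epsilon/2$ if $K$ is large. Let $\Psi=u$ in the tube $\{|\xi|<K,\ r>R\}$ and $\Psi=0$ elsewhere. The tube meets $\Omega$ only where $r\le r_0+C\delta^{-1/2}$. For large fixed $R$ we conclude that $(H-\delta)\Psi\le C1_{|n|\le R+1}$ in $\Omega$.

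By the maximum principle, $G_\Omega(n,m)\le1/(V_m-\delta)$. So \eqref{poisson} gives $\Psi(n)\le\sum_yP_n(y)\Psi(y)+C$, with $C$ independent of $n$. Since $y_+$ grows faster than any power, there is a fixed site $n$ with $\Psi(n)\ge C+1$ for all small $\delta$. The tube meets $\partial\Omega$ in at most $C\mathcal N$ cubes of side $\ell$, where $\mathcal N=(\rho^{1-\alpha/2}/\ell)^{d-1}$. By \eqref{LG} and the Cauchy--Schwarz inequality,
\[
1\le C\rho^{1-d}\,\ell\,\rho^\mu e^{2S_0}\,\mathcal N\sum_IP_n(I)^2.
\]
By Proposition~\ref{airy}, $f_n\asymp\ell^{2-d}\sum_IP_n(I)^2\ge c\rho^{-\sum s_i-\epsilon}e^{-2S_0}$. By \eqref{harnack}, the same holds at every site.

\emph{Upper bound.} Take $\mu=(1-2\epsilon)\sum s_i^-$ with $\epsilon$ small. Near the minimum of $v$, let $g(\omega)=\frac{1-\epsilon}2\sum s_i^-\omega_i^2$. Compose this with a smooth concave function which is the identity near $0$ and becomes constant at a sufficiently small level. Extend $g$ by that constant to the sphere. If $\theta$ is the angular distance to the minimum, then $g\asymp\theta^2$ and
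\[
v/v_0-1-2\alpha g-\alpha^2g^2-|\nabla g|^2\ge c\theta^2.
\]
For $u=r^{-(d-1)/2}y_-(r)e^{-rkg(\omega)}$, a computation in polar coordinates gives
\begin{align*}
\frac{(H-\delta)u}u&\ge k^2\Big(\frac v{v_0}-1-(2\alpha+o(1))g-\alpha^2g^2-|\nabla g|^2\Big)\\
&\qquad+\frac kr\big(\Delta g-\mu+O(g)+o(1)\big).
\end{align*}
Here $\Delta g-\mu=\epsilon\sum s_i^-+O(\theta)$, and $ck^2\theta^2-Ck\theta/r\ge-Cr^{-2}=o(k/r)$. So $u$ is a supersolution for $R\le r<r_0$.

Let $G$ and $P$ be the Green function and exit distribution from $0$ for the ball $\{|n|<r_0\}\subset\Omega$. As before, $(H-\delta)G=1_0-P$ and $f_0=\ell^2\cE(P)$. By the maximum principle, $G\le Cu$ for $r\ge R$. On the part of the boundary where $\theta\ge M^{-1/2}$, we have $e^{-rkg}\le e^{-cM^{1/2}}$. By \eqref{H1}, this part of $P$ is negligible.

The rest of $P$ lies in a fixed layer $\Sigma_C$. For a cube $I$ that meets it, pair the equation for $G$ with a smooth cutoff at scale $\ell$. This gives $P(I)\le C\ell^{d-2}\max_{3I}G$. Now use \eqref{layer} and \eqref{LG}, and sum the Gaussian factor $e^{-c\rho^\alpha\theta^2}$ over the cubes:
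\[
f_0\le C\ell^{2-d}\,\ell^{2d-4}\,\rho^{1-d}\,\ell\,\rho^{-\mu}e^{-2S_0}\,\mathcal N=C\rho^{-\mu-(d-1)\alpha/2}e^{-2S_0}.
\]
As $\epsilon\to0$, the exponent of $\rho$ tends to $-\sum s_i$. With \eqref{harnack}, this completes the proof.
\end{proof}

\section{Slowly decaying Schr\"odinger potentials}

In the continuum the argument is the same, and the discretization errors are absent.

\begin{proof}[Proof of Theorem~\ref{thm5}]
Take $H=-\Delta+W$, $L=L_0=-\Delta$, $D=x\cdot\nabla+d/2$, $h(x,p)=|p|^2$ and $\Omega=\{W>\delta\}$. The boundary of $\Omega$ is smooth by \eqref{mono}. Both $B=-2\Delta-x\cdot\nabla W$ and $[B,D]$ are bounded by $CH$ as forms, and $B\ge cH-C1_{|x|\le R}$. The operator $1_{|x|\le R}H^{-1/2}$ is compact by Rellich's theorem, so $\|1_{|x|\le R}1_{[0,2\delta]}(H)\|^2=o(\delta)$. This proves Lemma~\ref{mourre}.

The proofs of Proposition~\ref{lap} and Lemma~\ref{elliptic} apply unchanged to $C_c^\infty$ functions. The latter extends $\cE$ by continuity to measures supported in a layer. Proposition~\ref{airy} then holds for positive measures $P$ on $\partial\Omega$, with sums replaced by integrals.

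Let $G\ge0$ solve $(H-\delta)G=g$ in $\Omega$ with Dirichlet boundary conditions, and extend it by zero. Then $(H-\delta)G=g-P$, where $P$ is a positive measure on $\partial\Omega$. Applying \eqref{null} to mollifications of $G$ gives $\cE(g)=\cE(P)$. Hence
\[
\log f(\delta)=2\log P(\partial\Omega)+O(\log\rho).
\]

The weight $\psi$ in Proposition~\ref{upper} satisfies $|\nabla\psi|^2\le W-\delta$ in $\Omega$. So Agmon's identity and the Poincar\'e inequality give $\|e^\psi G\|\le C\rho^2$. Pair the equation for $G$ with a smooth function which equals $1$ on $\partial\Omega$ and is supported within distance $1$ of it. This gives $P(\partial\Omega)\le\rho^Ce^{-S}$.

For the lower bound, $P(\partial\Omega)=\int gw$, where $(H-\delta)w=0$ in $\Omega$ and $w=1$ outside. We have $w\ge e^{-T(-\Delta+q)}w$. Let $\gamma$ be the path in Proposition~\ref{lower}, let $x$ lie in the support of $g$, and let $|z-\gamma(T)|\le1$. Add a bounded affine function to $\gamma$ to get a path $\gamma_1$ from $x$ to $z$. The Feynman--Kac and Cameron--Martin formulas, followed by Jensen's inequality, give
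\[
e^{-T(-\Delta+q)}(x,z)\ge(4\pi T)^{-d/2}\exp\Big(-\int_0^T\big(\tfrac14|\dot\gamma_1|^2+\E\,q(\gamma_1+\mathsf b_t)\big)dt\Big),
\]
where $\mathsf b$ is the Brownian bridge from $0$ to $0$ for the generator $\Delta$. The difference $\gamma_1+\mathsf b_t-\gamma$ obeys the moment bounds used in Proposition~\ref{lower}, and $\frac14|\dot\gamma|^2=p\cdot\dot\gamma-h$. By \eqref{action} and the estimate of $\E q$ in that proof, the integral is at most $S+C\log\rho$. Integrating over $z$ and $x$ gives $P(\partial\Omega)\ge\rho^{-C}e^{-S}$.
\end{proof}

\end{document}
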